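\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Energy cascade in the three-dimensional magnetohydrodynamics system forced by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional magnetohydrodynamics system with viscosity and resistivity equal to $\nu$. The same space-time white noise acts on the velocity $u$ and on the magnetic field $b$, together with an arbitrary additive noise of finite energy input. None of the forcing depends on $\nu$. For every stationary solution obtained from the Leray regularization, we prove that the Els\"asser field $z=u-b$ satisfies $\nu\E\|z\|_{L^2}^2\lesssim\nu^{\theta}$, where $\theta>0$ is an absolute constant. Thus the effective viscosity of $z$ exceeds the molecular one by a power of $1/\nu$. The constant flux law for $z$ follows, as does the Politano--Pouquet $4/3$ law uniformly in the regularization, with no hypothesis on the solutions. The proof bounds the feedback of $z$ on $u+b$ by a contour integral of transport equations, and then builds a corrector one octave at a time.
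\end{abstract}

\tableofcontents

\section{Introduction}

Physicists force fluid equations by space-time white noise (STWN) in order to understand how the non-linear terms move energy between scales. Renormalization group calculations predict that these terms replace the molecular viscosity by a much larger effective one. We refer to \cite{FNS77,YO86} for the Navier--Stokes equations (NSE) and to Camargo and Tasso \cite{CT92} for the magnetohydrodynamics (MHD) system.

The mathematical theory has concentrated on constructing solutions at fixed viscosity. Local well-posedness in three dimensions (3-d) is due to Zhu and Zhu \cite{ZZ15} for the NSE and to Yamazaki \cite{Y23} for the MHD system. Global solutions were obtained in 2-d in \cite{HR23,HZ24,Y23b}, and non-unique global solutions of the 3-d NSE in \cite{HZZ23}. These works do not address the cascade, which concerns the limit of vanishing viscosity.

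Let us recall how that question is posed. Suppose that the NSE with viscosity $\nu$ is forced by a noise that is white in time and injects energy at a finite rate. Without the non-linear term, the stationary mean energy would be of order $\nu^{-1}$. Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW19} call the property
\begin{equation}\label{wad}
\lim_{\nu\to0}\nu\,\E\|u\|_{L^2}^2=0
\end{equation}
\emph{weak anomalous dissipation}. They proved that it implies Kolmogorov's $4/3$ and $4/5$ laws, and posed its verification as an open problem. Later flux laws for stationary incompressible flows, such as \cite{D23,LLW26}, are also conditional. Unconditional results are available for passive scalars at fixed fluid viscosity \cite{BBP22}, for the 1-d Burgers equation \cite{GK23}, and for the NSE with specially designed forces that depend on $\nu$ \cite{BD23,HPZZ23}. The MHD counterpart of the $4/3$ law was derived formally by Politano and Pouquet \cite{PP98}; see \cite{WWY23} for its expression in terms of the energy defect of an ideal weak solution.

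The purpose of this manuscript is to prove the analogue of \eqref{wad}, with a power rate, for one of the two Els\"asser fields of the 3-d MHD system forced by STWN. On $\T^3\triangleq(\mathbb R/2\pi\mathbb Z)^3$ the system reads
\begin{subequations}\label{mhd}
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi=\nu\Delta u+(b\cdot\nabla)b+\xi^u, &&\nabla\cdot u=0,\\
&\partial_tb+(u\cdot\nabla)b=\nu\Delta b+(b\cdot\nabla)u+\xi^b, &&\nabla\cdot b=0.
\end{align}
\end{subequations}
We normalize the measure of $\T^3$ to one. Let $H$ be the space of real, mean-zero, divergence-free fields in $L^2$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We set $\|f\|_s\triangleq\|(-\Delta)^{s/2}f\|$ and denote the corresponding space by $H^s$. Let $\PP$ be the Leray projection onto $H$, and $\Pi_K$ the projection onto the frequencies $|k|\le K$. For a smooth divergence-free $U$, the operator
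\[
A_Uf\triangleq\PP(U\cdot\nabla)f=\PP\dv(U\otimes f)
\]
is antisymmetric on smooth fields in $H$.

In \cite[Remark 1.1 and the beginning of Section 3]{Y23}, the cross-correlation of the two white noises equals their auto-correlation. This means that the same STWN acts on $u$ and on $b$. We keep this assumption and add a large-scale stirring:
\begin{equation}\label{noise}
\xi^u\triangleq\tfrac12\partial_t(W+V^++V),\qquad \xi^b\triangleq\tfrac12\partial_t(W+V^+-V).
\end{equation}
Here $W$ is a cylindrical Wiener process on $H$. The pair $(V,V^+)$ is any $H\times H$-valued Wiener process independent of $W$. We denote the covariances of $V$ and $V^+$ by $Q$ and $Q^+$, and put $\varepsilon\triangleq\frac12\Tr Q$. For example, $V^+=V$ corresponds to stirring only the velocity. The Els\"asser fields $Z\triangleq u+b$ and $z\triangleq u-b$ solve
\begin{equation}\label{els}
dZ+A_zZ\,dt=\nu\Delta Z\,dt+dW+dV^+,\qquad dz+A_Zz\,dt=\nu\Delta z\,dt+dV.
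\end{equation}

By a \emph{solution} of \eqref{els} we mean a probabilistically weak solution with continuous paths in $H^{-4}$, with $Z\in L^2_{\rm loc}([0,\infty);H^{-2/3})$ and $z\in L^2_{\rm loc}([0,\infty);H^1)$, which satisfies the equations when tested against smooth elements of $H$. The products are defined by duality and need no renormalization. We obtain solutions from the Leray regularization
\begin{equation}\label{reg}
dZ+A_{\Pi_Nz}Z\,dt=\nu\Delta Z\,dt+\Pi_NdW+dV^+,\qquad dz+A_{\Pi_NZ}z\,dt=\nu\Delta z\,dt+dV.
\end{equation}
This system is globally well-posed and has stationary solutions (Lemma \ref{wp}). Extending $W$ to negative times, we also define the stationary Gaussian process
\begin{equation}\label{X}
X(t)\triangleq\int_{-\infty}^te^{\nu(t-t')\Delta}\Pi_N\,dW(t'),\qquad
\E[\hat X(k)\otimes\overline{\hat X(k)}]=\frac{\hat\PP(k)}{2\nu|k|^2}\,1_{0<|k|\le N}.
\end{equation}
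Finally, with $\delta_yf\triangleq f(\cdot+y)-f$ and the uniform probability measure $dn$ on $\mathbb S^2$, we define for a stationary solution of \eqref{reg}
\[
S(\ell)\triangleq\E\int_{\mathbb S^2}\int_{\T^3}(\delta_{\ell n}\Pi_NZ\cdot n)\,|\delta_{\ell n}z|^2\,dx\,dn,
\qquad
\mathcal Q(y)\triangleq\E\langle V(1),V(1,\cdot+y)\rangle .
\]
The function $\mathcal Q$ is continuous and $\mathcal Q(0)=2\varepsilon$.

\begin{theorem}\label{main}
There exists an absolute constant $\theta>0$ with the following properties. Let $R\ge1$, $\varepsilon\le R^2$, $\Tr Q^+\le R^2$ and $\nu\in(0,1]$. Below, $C$ depends only on $R$.
\begin{enumerate}
\item For every $N\ge\nu^{-3}$, every stationary solution of \eqref{reg} satisfies $\nu\E\|\nabla z\|^2=\varepsilon$ and
\begin{equation}\label{bound}
\nu\,\E\|z\|^2\le C\varepsilon\,\nu^\theta .
\end{equation}
\item The laws of these solutions are tight in $C([0,\infty);H^{-4})^2$ as $N\to\infty$. Every limit point is the law of a stationary solution of \eqref{els}. It satisfies \eqref{bound} and, for all $K\ge1$,
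\begin{equation}\label{flux}
0\le\tfrac12\Tr(\Pi_KQ)-\E\langle A_Zz,\Pi_Kz\rangle\le C\varepsilon\,\nu^\theta K^2 .
\end{equation}
\item The solutions in (1) satisfy, for all $\ell>0$,
\begin{equation}\label{43}
\Big|\frac{S(\ell)}{\ell}+\frac43\varepsilon\Big|\le C\varepsilon\,\frac{\nu^{\theta/2}}{\ell}+\sup_{|y|\le\ell}|\mathcal Q(y)-\mathcal Q(0)| .
\end{equation}
\item Suppose that $V=0$. Let $z(0)=z_0$ and $Z(0)=X(0)+Z_0$, where $z_0,Z_0\in H$ are deterministic and have norms at most $R\nu^{-1/2}$. For every $N\ge\nu^{-3}$, the solution of \eqref{reg} satisfies
\begin{equation}\label{decay}
\E\|z(t)\|^2\le C\nu^\theta\|z_0\|^2\qquad\text{for all }t\ge\nu^{\theta-1}.
\end{equation}
These solutions are also tight as $N\to\infty$, and their limit points are global solutions of \eqref{els} that satisfy \eqref{decay}.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{bound}, the effective viscosity $\varepsilon/\E\|z\|^2$ is at least $C^{-1}\nu^{1-\theta}$. By \eqref{flux}, asymptotically all the energy injected into $z$ crosses each wavenumber $1\ll K\ll\nu^{-\theta/2}$. Estimate \eqref{43} is the Politano--Pouquet law $S(\ell)\approx-\frac43\varepsilon\ell$ for $\nu^{\theta/2}\ll\ell\ll1$. By \eqref{decay}, an unforced $z$ loses nearly all its energy long before the viscous time $\nu^{-1}$.

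These are non-linear effects. Without $W$ and $V^+$, one may take $Z=0$, and then \eqref{bound} fails for $\varepsilon>0$ and small $\nu$. To our knowledge, Theorem \ref{main} is the first unconditional result of this kind for a non-linearly coupled 3-d incompressible system with Laplacian dissipation and an additive noise that does not depend on $\nu$.
\end{remark}

\begin{remark}
The mechanism is that of imbalanced MHD turbulence (e.g., \cite{LGS07}): the stronger Els\"asser field mixes the weaker one. There are two obstacles to making this rigorous.
\begin{itemize}
\item The field $z$ is not passive. A priori it has size $\nu^{-1/2}$ and no more regularity than $H^1$. Its action on $Z$ may therefore dominate the viscosity at all wavenumbers below $\nu^{-3/2}$. In Section \ref{s2} we write the Stokes semigroup as a contour integral of damped transport equations, whose $L^p$ bounds do not depend on the drift. As in \cite{HZ24}, the low frequencies of the noise are handled by It\^o's formula; see also \cite{HR23}.
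\item At the scales that we use, advection by $X$ is much stronger than the viscosity, so there is no small coupling constant. In Section \ref{s3} we solve $A_X\Phi=g$ approximately, gaining a fixed factor on each octave. Bounding an effective diffusivity from below by Gaussian test functions goes back to \cite{KO02,LQSY04,TV12}. Correctors built scale by scale appear in \cite{CMOW22,AV23}. For a passive scalar and a small Hurst exponent, \cite{ABK26} obtains the sharp power law.
\end{itemize}
The Els\"asser structure is essential, since it gives $z$ an energy identity of its own.
\end{remark}

\begin{remark}
Let us state what is not proved. The theorem concerns $z$ only, and the field $Z$ receives an infinite energy input. We need equal viscosity and resistivity, and the correlation \eqref{noise}. Our $\theta$ is very small, whereas dimensional analysis suggests that $\E\|z\|^2$ is of order $\nu^{1/2}$. We do not prove that the limit points are unique. The problem \eqref{wad} for the NSE is not settled here.
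\end{remark}

\section{Proof of Theorem \ref{main}: Control of the Feedback}\label{s2}

The exponent $\theta\in(0,\frac1{1000})$ is fixed in \eqref{theta}. In this section and in Section \ref{s41}, $(Z,z)$ solves \eqref{reg} with $N\ge\nu^{-3}$. Its initial data have moments of all orders and are independent of the future increments of the noise. We assume that $\Tr Q^+\le R^2$ and that, for some $T\ge\nu^{\theta-1}$ and $0<a\le R\nu^{-1/2}$,
\begin{equation}\label{H}
\varepsilon\le\nu a^2,\qquad (\E\|z(0)\|^m)^{1/m}\le\sqrt m\,a\ \ \forall\, m\ge2,\qquad \E\|Z(0)-X(0)\|^2\le R^2\nu^{-2}(1+\nu T).
\end{equation}
Implicit constants depend only on $R$. We write $\Eb f\triangleq T^{-1}\int_0^T\E f(t)\,dt$ and $\|f\|_{\LL^m}\triangleq(\Eb\|f\|_{L^m}^m)^{1/m}$.

\subsection{Energy estimates}

Let $\bar a\triangleq a\nu^{-\theta/2}$. Lemma \ref{wp} and the energy identity give
\begin{equation}\label{en}
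\sup_{t\ge0}(\E\|z(t)\|^m)^{1/m}\le\sqrt m\,a,\qquad
\Eb\|\nabla z\|^2\le\frac\varepsilon\nu+\frac{\E\|z(0)\|^2}{2\nu T}\le2\bar a^2 .
\end{equation}
We fix
\[
p\triangleq1000,\qquad \frac1q\triangleq\frac12-\frac1p,\qquad s\triangleq\frac{49}{50},\qquad s'\triangleq s+\frac3p .
\]
Then $s'<1$ and $qs'<2$. Hence $\|z\|_{s'}\le\|z\|^{1-s'}\|\nabla z\|^{s'}$, H\"older's inequality and \eqref{en} yield
\begin{equation}\label{int}
\Eb\|z\|_{s'}^q\lesssim\bar a^q .
\end{equation}
Because $H^{3/p}\hookrightarrow L^q$, the drift $U\triangleq\Pi_Nz$ satisfies
\begin{equation}\label{U}
\|U\|_{\LL^q}\lesssim\bar a,\qquad \|\delta_yU\|_{\LL^q}\lesssim|y|^s\bar a\quad\text{for all }y\in\mathbb R^3 .
\end{equation}

\subsection{Comparison with the Gaussian field}

\begin{proposition}\label{feedback}
Under \eqref{H} we have $\|Z-X\|_{\LL^2}\lesssim\nu^{-7/4}$.
\end{proposition}

\begin{proof}
Let $\rho$ be a smooth radial function supported in $\{\frac12\le|\xi|\le2\}$ such that $\sum_{j\in\mathbb Z}\rho(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\Delta_j$ be the multiplier $\rho(2^{-j}\xi)$ and $W_j\triangleq\Delta_j\Pi_NW$. Then $\Pi_NW=\sum_{j\ge0}W_j$, and the sum is finite. At each point, $W_j$ has quadratic variation of rate $\lesssim2^{3j}$.

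Let $\tilde\rho$ be smooth, radial, equal to one on the support of $\rho$, and supported in $\{\frac14\le|\xi|\le4\}$. Let $\Gamma\subset\{\operatorname{Re}\lambda>0\}$ be a positively oriented circle with real center that encloses $[\frac1{16},16]$. Put $\Gamma_j\triangleq\nu4^j\Gamma$.

\emph{Step 1: transport equations.} For $\operatorname{Re}\lambda>0$ let $Y^0_{j,\lambda}(t)\triangleq\int_{-\infty}^te^{-\lambda(t-t')}dW_j(t')$, and let $Y_{j,\lambda}$ solve, component by component and without pressure,
\[
dY_{j,\lambda}+(U\cdot\nabla Y_{j,\lambda}+\lambda Y_{j,\lambda})\,dt=dW_j,\qquad Y_{j,\lambda}(0)=Y^0_{j,\lambda}(0).
\]
The drift is continuous in time and smooth in space. Thus $Y_{j,\lambda}-Y_{j,\lambda}^0$ is obtained pathwise by characteristics, and both fields are smooth in $x$ and holomorphic in $\lambda$. If $\Psi_t$ is the flow of $U$, which is adapted, then
\[
Y_{j,\lambda}(t,\Psi_t(x))=e^{-\lambda t}Y^0_{j,\lambda}(0,x)+\int_0^te^{-\lambda(t-t')}\,dW_j(t',\Psi_{t'}(x)).
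\]
We apply the Burkholder--Davis--Gundy inequality for fixed $(t,x)$ and integrate in $x$. Since $\Psi_t$ preserves volume,
\begin{equation}\label{Y}
\|Y_{j,\lambda}\|_{\LL^p}\lesssim\big(2^{3j}/(\nu4^j)\big)^{1/2}=\nu^{-1/2}2^{j/2}\qquad\text{for }\lambda\in\Gamma_j .
\end{equation}

\emph{Step 2: the contour integral.} For $\lambda\in\Gamma_j$ let $M_{j,\lambda}$ be the multiplier $\tilde\rho(2^{-j}\xi)(\lambda-\nu|\xi|^2)^{-1}\hat\PP(\xi)$. By scaling, its kernel $\kappa_{j,\lambda}$ on $\mathbb R^3$ satisfies
\begin{equation}\label{ker}
\int_{\mathbb R^3}|y|^s|\kappa_{j,\lambda}(y)|\,dy\lesssim(\nu4^j)^{-1}2^{-js}.
\end{equation}
We define the real, divergence-free field
\[
\tilde X_j\triangleq\frac1{2\pi i}\oint_{\Gamma_j}M_{j,\lambda}Y_{j,\lambda}\,d\lambda .
\]
By Cauchy's formula, the same integral with $Y^0_{j,\lambda}$ in place of $Y_{j,\lambda}$ equals $\Delta_jX$. Moreover,
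\[
\frac1{2\pi i}\oint_{\Gamma_j}M_{j,\lambda}\,d\lambda=\tilde\rho(2^{-j}\xi)\hat\PP,\qquad
\lambda M_{j,\lambda}=\nu|\xi|^2M_{j,\lambda}+\tilde\rho(2^{-j}\xi)\hat\PP,\qquad
\oint_{\Gamma_j}Y_{j,\lambda}\,d\lambda=0 .
\]
These three identities give
\begin{equation}\label{Xj}
d\tilde X_j+A_U\tilde X_j\,dt=\nu\Delta\tilde X_j\,dt+dW_j+\PP\dv F_j\,dt,
\end{equation}
where
\[
F_j(x)\triangleq\frac1{2\pi i}\oint_{\Gamma_j}\int_{\mathbb R^3}\big(U(x)-U(x-y)\big)\otimes\kappa_{j,\lambda}(y)Y_{j,\lambda}(x-y)\,dy\,d\lambda .
\]
The length of $\Gamma_j$ is of order $\nu4^j$. Hence \eqref{U}, \eqref{Y} and \eqref{ker} imply
\begin{equation}\label{F}
\|F_j\|_{\LL^2}\lesssim\bar a\,\nu^{-1/2}2^{j(1/2-s)} .
\end{equation}
Next, $(\partial_t+\lambda)(Y_{j,\lambda}-Y^0_{j,\lambda})=-\dv(U\otimes Y_{j,\lambda})$ with zero initial data. Young's inequality in time gives
\begin{equation}\label{diff}
\|\tilde X_j-\Delta_jX\|_{\LL^2}\lesssim\frac{2^j}{\nu4^j}\sup_{\lambda\in\Gamma_j}\|U\otimes Y_{j,\lambda}\|_{\LL^2}\lesssim\bar a\,\nu^{-3/2}2^{-j/2}.
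\end{equation}

\emph{Step 3: the remainder.} Choose $J$ with $\nu^{-3/4}\le2^J<2\nu^{-3/4}$. Put $v\triangleq Z-\sum_{j\ge J}\tilde X_j$ and $F\triangleq\sum_{j\ge J}F_j$. By \eqref{Xj},
\[
dv+A_Uv\,dt=\nu\Delta v\,dt-\PP\dv F\,dt+\sum_{0\le j<J}dW_j+dV^+ ,
\]
and $v(0)=Z(0)-X(0)+\sum_{j<J}\Delta_jX(0)$. By \eqref{X},
\begin{equation}\label{low}
\E\Big\|\sum_{j<J}\Delta_jX(t)\Big\|^2\lesssim\nu^{-1}2^J\lesssim\nu^{-7/4}.
\end{equation}
Since $\bar a\lesssim\nu^{-1/2-\theta/2}$, \eqref{F} gives $\|F\|_{\LL^2}\lesssim\nu^{-0.64-\theta/2}$. We apply It\^o's formula to $\|v\|^2$ and use $\langle A_Uv,v\rangle=0$, \eqref{H} and $\nu T\ge\nu^\theta$:
\[
\Eb\|\nabla v\|^2\lesssim\frac{\E\|v(0)\|^2}{\nu T}+\frac{2^{3J}}\nu+\frac{\|F\|_{\LL^2}^2}{\nu^2}
\lesssim\nu^{-2-\theta}+\nu^{-13/4}+\nu^{-3.28-\theta}\lesssim\nu^{-7/2}.
\]
Finally,
\[
Z-X=v+\sum_{j\ge J}(\tilde X_j-\Delta_jX)-\sum_{j<J}\Delta_jX .
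\]
By \eqref{diff}, the middle term has norm $\lesssim\nu^{-13/8-\theta/2}\le\nu^{-7/4}$ in $\LL^2$. Poincar\'e's inequality and \eqref{low} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{main}: Construction of the Corrector}\label{s3}

This section involves only the Gaussian field \eqref{X} at a fixed time, and its constants are absolute. Let $\mathcal L$ be the generator of the finite-dimensional Ornstein--Uhlenbeck process $X$. By a \emph{mode} of wavenumber $l\in\mathbb Z^3\setminus\{0\}$ we mean $\sqrt2f\cos(l\cdot x)$ or $\sqrt2f\sin(l\cdot x)$, where $f\perp l$ is a real unit vector.

\begin{proposition}\label{corr}
There exist $K_*\ge1$ and $\mu\in(\frac34,1)$ with the following property. Let $K\ge K_*$, $n\ge1$, $2^nK\le N$ and $\sigma\triangleq(K/\nu)^{1/2}$. Let $g$ be a mode with $|l|\le K$. Then there is a polynomial function $\Phi$ of $X$, with values in $\Pi_{3\cdot2^nK}H$, such that
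\begin{gather}
\E\|g-A_X\Phi\|_{-1}^2\lesssim\mu^n,\label{c1}\\
\E\|\Phi\|^2\lesssim\sigma^{-2},\qquad(\E\|\Phi\|_{L^p}^p)^{1/p}\lesssim p^n\sigma^{-1},\qquad(\E\|\mathcal L\Phi\|_{-1}^2)^{1/2}\lesssim n4^n\nu K\sigma^{-1}.\label{c2}
\end{gather}
\end{proposition}

\subsection{Estimates on one octave}

Let $K_m\triangleq2^mK$, $\sigma_m\triangleq(K_m/\nu)^{1/2}$ and $X_m\triangleq\Pi_{K_m}X$. Put $U_0\triangleq X_0$ and $U_m\triangleq X_m-X_{m-1}$ for $m\ge1$. These fields are independent and centered, and $\E|U_m(x)|^2\lesssim\sigma_m^2$ for all $x$.

\begin{lemma}\label{oct}
Let $m\ge1$ and let $F\in L^2(\Omega;H^1)$ be independent of $U_m$. Then
\begin{equation}\label{up}
\E\|A_{U_m}F\|^2+K_m^2\,\E\|A_{U_m}F\|_{-1}^2\lesssim\sigma_m^2\,\E\|\nabla F\|^2 .
\end{equation}
If $K_m\le N$ and $K_*$ is large enough, then for an absolute $c\in(0,1)$
\begin{equation}\label{lo}
\E\|A_{U_m}F\|^2\ge c\,\sigma_m^2\,\E\|\nabla F\|^2 .
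\end{equation}
\end{lemma}

\begin{proof}
By conditioning, we may assume that $F$ is deterministic. The bound on the first term in \eqref{up} is immediate. For the second, write $U_m=\nabla\times\psi$ with $\psi\triangleq(-\Delta)^{-1}\nabla\times U_m$. Then $\E|\psi(x)|^2\lesssim K_m^{-2}\sigma_m^2$ and $U_m\cdot\nabla F_i=\dv(\psi\times\nabla F_i)$, which gives the bound.

Distinct Fourier coefficients of $U_m$ are orthogonal in $L^2(\Omega)$. Thus \eqref{X} gives
\[
\E\|A_{U_m}F\|^2=\sum_{l\ne0}\ \sum_{K_{m-1}<|k|\le K_m}\frac{|\hat\PP(k)l|^2}{2\nu|k|^2}\,|\hat\PP(k+l)\hat F(l)|^2 .
\]
The matrices are real, so we may treat the real and imaginary parts of $\hat F(l)$ separately. Let $f\perp l$ be a real unit vector, and let $e$ be a unit vector orthogonal to $f$ and $l$. If $|k\cdot e|\ge|k|/\sqrt2$, then $|k\cdot f|\le|k\cdot e|$, and therefore
\[
|\hat\PP(k)l|^2\ge|l|^2\frac{(k\cdot e)^2}{|k|^2}\ge\frac{|l|^2}2,\qquad
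|\hat\PP(k+l)f|^2\ge1-\frac{(k\cdot f)^2}{(k\cdot f)^2+(k\cdot e)^2}\ge\frac12 .
\]
The part of the shell in this cone contains a ball of radius comparable to $K_m$. It therefore contains $\gtrsim K_m^3$ lattice points, uniformly in $e$. This proves \eqref{lo}.
\end{proof}

Note that \eqref{lo} requires no separation between the frequencies of $F$ and those of $U_m$.

\subsection{The iteration}

\begin{proof}[Proof of Proposition \ref{corr}]
Let $\tau\in(0,\frac14)$ be a small absolute constant; the implicit constants in Steps 1 and 2 do not depend on it. Set $\Phi_0\triangleq0$ and $r_0\triangleq g$. For $1\le i\le n$ define
\begin{equation}\label{it}
F_i\triangleq(-\Delta)^{-1}r_{i-1},\quad
\varphi_i\triangleq-\tau\sigma_i^{-2}A_{U_i}F_i,\quad
\Phi_i\triangleq\Phi_{i-1}+\varphi_i,\quad
r_i\triangleq g-A_{X_i}\Phi_i .
\end{equation}
Let $e_i\triangleq\E\|r_i\|_{-1}^2$, so that $e_0\le1$ and $\E\|\nabla F_i\|^2=e_{i-1}$. The following facts hold by induction.
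\begin{itemize}
\item $\Phi_i$ and $r_i$ are polynomials in $U_0,\dots,U_i$, of total degrees at most $2i-1$ and $2i$.
\item Their frequencies are at most $3K_i$ and $4K_i$.
\item For $m\le i$, their degrees in the coordinates of $U_m$ are at most $i-m+1$ and $i-m+2$.
\end{itemize}
The bounds stated for $\Phi_i$ also hold for $\varphi_i$.

\emph{Step 1: size of the increments.} Since $F_i$ is independent of $U_i$, \eqref{up} gives
\begin{equation}\label{phi}
\E\|\varphi_i\|^2+K_i^2\,\E\|\varphi_i\|_{-1}^2\lesssim\tau^2\sigma_i^{-2}e_{i-1}.
\end{equation}
The fields $U_m$ with $m\le i$ are not independent of $\varphi_i$. We apply Lemma \ref{gauss}(2) at each point $x$ to obtain
\begin{equation}\label{lower}
(\E\|A_{X_i}\varphi_i\|_{-1}^2)^{1/2}\le\sum_{m=0}^i(\E\|U_m\otimes\varphi_i\|^2)^{1/2}
\lesssim\sum_{m=0}^i\sqrt{i-m+2}\;\sigma_m(\E\|\varphi_i\|^2)^{1/2}\lesssim\tau\sqrt{e_{i-1}} .
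\end{equation}
For $m>i$, the field $U_m$ is independent of $\Phi_i$. By \eqref{up}, \eqref{phi} and the frequency bound,
\begin{equation}\label{higher}
(\E\|A_{U_m}\Phi_i\|_{-1}^2)^{1/2}\lesssim\frac{\sigma_m}{K_m}\sum_{h=1}^iK_h\frac{\tau\sqrt{e_{h-1}}}{\sigma_h}
=\tau\sum_{h=1}^i2^{-(m-h)/2}\sqrt{e_{h-1}} .
\end{equation}

\emph{Step 2: contraction.} By \eqref{it},
\[
r_i-r_{i-1}=-A_{X_i}\varphi_i-A_{U_i}\Phi_{i-1}.
\]
We pair this with $r_{i-1}$ in $H^{-1}$, which amounts to pairing it with $F_i$ in $H$. The terms that are linear in $U_i$ have mean zero. By antisymmetry and \eqref{lo},
\[
\E\langle F_i,r_i-r_{i-1}\rangle=-\E\langle F_i,A_{U_i}\varphi_i\rangle=-\tau\sigma_i^{-2}\,\E\|A_{U_i}F_i\|^2\le-c\tau e_{i-1}.
\]
Together with \eqref{lower} and \eqref{higher}, this gives
\[
e_i\le(1-2c\tau)e_{i-1}+C_1\tau^2\Big(\sum_{h=1}^i2^{-(i-h)/2}\sqrt{e_{h-1}}\Big)^2 .
\]
Let $\mu\triangleq1-c\tau>\frac34$ and suppose that $e_h\le\mu^h$ for all $h<i$. The sum is then at most $\mu^{(i-1)/2}\sum_{j\ge0}(3/2)^{-j/2}$. Thus $e_i\le(1-2c\tau+C_2\tau^2)\mu^{i-1}$, where $C_2$ is absolute. We fix $\tau\le c/C_2$ and conclude that $e_i\le\mu^i$ for all $i\le n$.

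\emph{Step 3: conclusion.} Take $\Phi\triangleq\Phi_n$. Since $g-A_X\Phi=r_n-\sum_{m>n}A_{U_m}\Phi_n$, estimate \eqref{c1} follows from \eqref{higher}. Summing \eqref{phi} gives
\[
\E\|\Phi\|^2\lesssim\sigma^{-2},\qquad \E\|\Phi\|_{-1}^2\lesssim K^{-2}\sigma^{-2}.
\]
As $\Phi$ has degree at most $2n$ and depends only on $X_n$, Lemma \ref{gauss}(3) gives the last bound in \eqref{c2}.

It remains to prove the $L^p$ bound. The construction is linear in $g$ and commutes with simultaneous translations of $X$ and $g$. The law of $X$ is translation invariant. Hence $\E|\Phi(y)|^2=\mathfrak q(g(\cdot+y))$, where $\mathfrak q$ is a non-negative quadratic form on the plane spanned by $f\cos(l\cdot x)$ and $f\sin(l\cdot x)$. When $y$ is uniform on $\T^3$, the field $g(\cdot+y)$ is uniform on the unit circle of this plane. It follows that
\[
\sup_y\E|\Phi(y)|^2\le\Tr\mathfrak q=2\,\E\|\Phi\|^2 .
\]
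We apply Lemma \ref{gauss}(1) at each point and integrate.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}

With $\mu$ from Proposition \ref{corr}, we fix
\begin{equation}\label{theta}
\theta\triangleq\frac{\log(1/\mu)}{2000\log(4p)}\in\Big(0,\frac1{1000}\Big).
\end{equation}

\subsection{The main estimate}\label{s41}

\begin{proposition}\label{key}
Under \eqref{H} we have $\Eb\|z\|^2\lesssim\nu^\theta a^2$.
\end{proposition}

\begin{proof}
By \eqref{en}, we may assume that $\nu$ is smaller than an absolute constant. Let
\[
K\triangleq\nu^{-11/4},\qquad\sigma=\nu^{-15/8},\qquad L\triangleq\nu^{-\theta},
\]
and let $n$ be the largest integer with $(4p)^n\le\nu^{-1/100}$. Then $n\ge1$, $K\ge K_*$, $2^nK\le N$ and $\mu^{n/2}\lesssim\nu^{10\theta}$.

Let $g$ be a mode with $|l|\le L$. Let $\Phi(t)$ be its corrector evaluated at $X(t)$, and put
\[
r\triangleq g-A_X\Phi,\qquad w\triangleq\Pi_N(Z-X),\qquad\alpha\triangleq a^{-1}\langle z,g\rangle,\qquad\beta\triangleq\langle z,\Phi\rangle .
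\]
Since $X$ is stationary, \eqref{c1} and \eqref{c2} hold at every time. Also $\Pi_NZ=X+w$, and $\|w\|_{\LL^2}\lesssim\nu^{-7/4}$ by Proposition \ref{feedback}.

\emph{Step 1: the drift of $\beta$.} The processes $z$ and $\Phi$ have zero covariation, because $V$ and $W$ are independent. By It\^o's formula and antisymmetry, the drift of $\beta$ is
\[
\langle z,A_{X+w}\Phi+\nu\Delta\Phi+\mathcal L\Phi\rangle=a\alpha+I,\qquad
I\triangleq-\langle z,r\rangle+\langle z,A_w\Phi\rangle+\langle z,\nu\Delta\Phi+\mathcal L\Phi\rangle .
\]
By \eqref{en}, \eqref{c1} and \eqref{c2},
\[
\Eb|\langle z,r\rangle|\lesssim\bar a\,\nu^{10\theta},\qquad
\Eb|\langle z,\nu\Delta\Phi+\mathcal L\Phi\rangle|\lesssim\bar a\,n4^n\nu K\sigma^{-1}\le\bar a\,\nu^{1/8-1/100}.
\]
For the remaining term we split $z$ at frequency $K$ and integrate by parts in the low-frequency part. The embedding $H^{3/p}\hookrightarrow L^q$ and Bernstein's inequality give
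\[
|\langle z,A_w\Phi\rangle|\le\|w\|\big(\|\nabla\Pi_Kz\|_{L^q}\|\Phi\|_{L^p}+\|z-\Pi_Kz\|_{L^q}\|\nabla\Phi\|_{L^p}\big)
\lesssim2^nK^{1-s}\|w\|\,\|z\|_{s'}\|\Phi\|_{L^p}.
\]
By H\"older's inequality, \eqref{int} and \eqref{c2},
\[
\Eb|\langle z,A_w\Phi\rangle|\lesssim\bar a\,(2p)^nK^{1/50}\nu^{-7/4}\sigma^{-1}\le\bar a\,\nu^{0.06}.
\]
Therefore $\Eb|I|\lesssim\bar a\,\nu^{10\theta}$.

\emph{Step 2: a bounded weight.} Let $\chi(y)\triangleq y/\sqrt{1+y^2}$. It is bounded, and so are its first two derivatives. The drift of $\chi(\alpha)$ is
\[
D\triangleq a^{-1}\chi'(\alpha)\langle z,A_{X+w}g+\nu\Delta g\rangle+\tfrac12a^{-2}\chi''(\alpha)\langle Qg,g\rangle .
\]
As $\varepsilon\le\nu a^2$,
\[
|D|\lesssim L^2a^{-1}\big(\|X\|_{-1}\|\nabla z\|+\|w\|\,\|z\|+\nu\|z\|\big)+\nu .
\]
Every $L^m(\Omega)$ norm of $\|X\|_{-1}$ is $O(\nu^{-1/2})$ by \eqref{X}. We use $|\beta|\le\|z\|\,\|\Phi\|$ and H\"older's inequality, with $\|w\|$ and $\|\nabla z\|$ in $L^2$ and $\|\Phi\|$ in $L^p$. This gives
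\[
\Eb|\beta D|\lesssim\bar a\,L^2p^n\nu^{-7/4}\sigma^{-1}\le\bar a\,\nu^{1/10}.
\]
It\^o's formula for $\chi(\alpha)\beta$, whose martingale terms are square integrable, now gives
\[
a\,\Eb[\alpha\chi(\alpha)]=\frac1T\,\E\big[\chi(\alpha)\beta\big]_{t=0}^{t=T}-\Eb\big[\chi(\alpha)I+\beta D+a^{-1}\chi'(\alpha)\langle Qg,\Phi\rangle\big].
\]
The boundary term and the last term are $O(a\sigma^{-1})$, since $T\ge1$ and $\varepsilon\le\nu a^2$. Hence
\[
\Eb[\alpha\chi(\alpha)]\lesssim\nu^{10\theta-\theta/2}\le\nu^{9\theta}.
\]

\emph{Step 3: summation.} By the Cauchy--Schwarz inequality and \eqref{en},
\[
\Eb\,\alpha^2\le\big(\Eb[\alpha\chi(\alpha)]\big)^{1/2}\big(\Eb[\alpha^2\sqrt{1+\alpha^2}]\big)^{1/2}\lesssim\nu^{9\theta/2}.
\]
The space $\Pi_LH$ has an orthonormal basis of $O(L^3)$ modes. Therefore
\[
\Eb\|z\|^2\le\Eb\|\Pi_Lz\|^2+L^{-2}\,\Eb\|\nabla z\|^2\lesssim a^2\nu^{3\theta/2}+a^2\nu^{\theta}.\qedhere
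\]
\end{proof}

\subsection{Stationary solutions and the flux law}

Let $(Z,z)$ be a stationary solution of \eqref{reg}. By Lemma \ref{wp}, it has moments of all orders and $(\E\|z\|^m)^{2/m}\le m\varepsilon/\nu$. It\^o's formula gives $\nu\E\|\nabla z\|^2=\varepsilon$.

If $\varepsilon>0$, take $a^2=\varepsilon/\nu$. Since $\E\|Z(0)-X(0)\|^2$ is finite, \eqref{H} holds for all large $T$. Proposition \ref{key} then gives \eqref{bound}. Proposition \ref{feedback} and stationarity give
\begin{equation}\label{Zb}
\E\|Z\|_{-2/3}^2\lesssim\nu^{-7/2}+\E\|X\|_{-2/3}^2\lesssim\nu^{-7/2},
\end{equation}
uniformly in $N$. If $\varepsilon=0$, then $z=0$ and \eqref{Zb} follows in the same way with $a=1$. This proves (1).

By \eqref{en} and \eqref{Zb}, Lemma \ref{limit} applies. Stationarity passes to the limit. So do \eqref{bound}, \eqref{Zb} and the upper bounds on the moments of $\|z\|$ and on $\E\|\nabla z\|^2$, by lower semicontinuity. For the limit,
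\[
|\langle A_Zz,\Pi_Kz\rangle|\le C_K\|Z\|_{-2/3}\|z\|_{2/3}\|z\|,
\]
and the right-hand side is integrable. It\^o's formula for the finite-dimensional process $\Pi_Kz$ yields
\[
\E\langle A_Zz,\Pi_Kz\rangle+\nu\E\|\nabla\Pi_Kz\|^2=\tfrac12\Tr(\Pi_KQ).
\]
Since $\|\nabla\Pi_Kz\|\le K\|z\|$, \eqref{flux} follows from \eqref{bound}. This proves (2).

\subsection{The third-order law}

We follow the K\'arm\'an--Howarth--Monin argument of \cite{BCPW19}. For a stationary solution of \eqref{reg}, let $G\triangleq\Pi_NZ$ and $z_y\triangleq z(\cdot+y)$, and define
\[
\mathcal C(y)\triangleq\E\langle z,z_y\rangle,\qquad\mathbf S(y)\triangleq\E\int_{\T^3}\delta_yG\,|\delta_yz|^2\,dx .
\]
Then $\mathcal C\in C^2$ and $\mathbf S\in C^1$. The contribution of the non-linear term to the drift of $\langle z,z_y\rangle$ is
\[
-\langle z,\delta_yG\cdot\nabla z_y\rangle=-\dv_y\int_{\T^3}\delta_yG\,(z\cdot z_y)\,dx=\frac12\dv_y\int_{\T^3}\delta_yG\,|\delta_yz|^2\,dx .
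\]
In the last step, the terms with $|z|^2$ and $|z_y|^2$ vanish because $\nabla\cdot G=0$. It\^o's formula and stationarity give
\[
\tfrac12\dv\mathbf S+2\nu\Delta\mathcal C+\mathcal Q=0 .
\]
Integrating over the ball $B_\ell$ of radius $\ell$, we find
\[
\frac{S(\ell)}\ell=-\frac2{3|B_\ell|}\int_{B_\ell}\mathcal Q\,dy-\frac{4\nu}\ell\int_{\mathbb S^2}n\cdot\nabla\mathcal C(\ell n)\,dn .
\]
By (1), $\nu|\nabla\mathcal C|\le(\nu\E\|z\|^2)^{1/2}(\nu\E\|\nabla z\|^2)^{1/2}\le C\varepsilon\nu^{\theta/2}$. As $\mathcal Q(0)=2\varepsilon$, this proves (3).

\subsection{Decay}

In the setting of (4), assumption \eqref{H} holds for every $T\ge\nu^{\theta-1}$ with $a=\|z_0\|$; if $z_0=0$, then $z=0$ and we take $a=1$. Since $V=0$, the norm $\|z(t)\|$ is non-increasing. Proposition \ref{key} with $T=\nu^{\theta-1}$ gives \eqref{decay}. Proposition \ref{feedback} and \eqref{en} provide the hypotheses of Lemma \ref{limit}, and \eqref{decay} passes to the limit by lower semicontinuity. This completes the proof of Theorem \ref{main}.

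\section{Appendix}

\subsection{Preliminaries}

\begin{lemma}\label{wp}
For initial data in $H\times H$ with moments of all orders, \eqref{reg} has a unique global solution with components in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);H^1)$. It defines a Feller process that has invariant measures. For $m\ge2$,
\begin{equation}\label{mom}
(\E\|z(t)\|^m)^{2/m}\le e^{-2\nu t}(\E\|z(0)\|^m)^{2/m}+(1-e^{-2\nu t})(m-1)\frac\varepsilon\nu .
\end{equation}
Every invariant measure has moments of all orders and satisfies $(\E\|z\|^m)^{2/m}\le(m-1)\varepsilon/\nu$.
\end{lemma}

\begin{proof}
The noise in \eqref{reg} has finite trace. The non-linear terms conserve $\|Z\|^2$ and $\|z\|^2$, and $\|A_{\Pi_Nf}h\|_{-1}\le C_N\|f\|\,\|h\|$. Thus the drift is coercive and locally monotone, and well-posedness follows from \cite[Theorem 5.1.3]{LR15}. The energy estimate for the difference of two solutions gives the Feller property. Invariant measures exist by the Krylov--Bogoliubov argument.

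It\^o's formula gives
\[
\frac d{dt}\E\|z\|^m\le-m\nu\,\E\|z\|^m+m(m-1)\varepsilon\,\E\|z\|^{m-2},
\]
which implies \eqref{mom}. The same bound holds for $Z$, with $\varepsilon$ replaced by a constant depending on $N$ and $Q^+$. For an invariant measure, we apply these bounds to deterministic data, truncate the norm, and let $t\to\infty$.
\end{proof}

\begin{lemma}\label{gauss}
Let $G$ be a polynomial in finitely many independent standard Gaussian variables.
\begin{enumerate}
\item {\rm(\cite[Theorem 5.10]{J97})} If $G$ has degree at most $d$, then $\|G\|_{L^p(\Omega)}\le(p-1)^{d/2}\|G\|_{L^2(\Omega)}$.
\item Suppose that $G$ has degree at most $d$ in a subfamily of the variables, and let $\gamma$ be a linear combination of that subfamily. Then $\E[\gamma^2G^2]\le4(d+1)\,\E\gamma^2\,\E G^2$.
\item If $G$ is a polynomial of degree at most $d$ in $\Pi_KX$, then $\|\mathcal LG\|_{L^2(\Omega)}\le d\nu K^2\|G\|_{L^2(\Omega)}$.
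\end{enumerate}
\end{lemma}

\begin{proof}
For (2), normalize $\gamma$ and rotate the subfamily so that $\gamma$ is one of the variables. Expand $G$ in the orthonormal Hermite polynomials $h_j(\gamma)$, $j\le d$, and use $\gamma h_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1}$. For (3), products of Hermite polynomials in the normalized coordinates of $X$ are orthogonal eigenfunctions of $\mathcal L$. Those that occur in $G$ have eigenvalues in $[-d\nu K^2,0]$.
\end{proof}

\subsection{Removal of the regularization}

\begin{lemma}\label{limit}
Fix $\nu$ and let $(Z^N,z^N)$ solve \eqref{reg}. Suppose that, for all $T$ and $m$,
\[
\sup_N\Big(\E\|Z^N(0)\|_{-2/3}^2+\sup_{t\le T}\E\|z^N(t)\|^m+\E\int_0^T\big(\|Z^N\|_{-2/3}^2+\|\nabla z^N\|^2\big)\,dt\Big)<\infty .
\]
Then the laws are tight in $C([0,\infty);H^{-4})^2$, and every limit point as $N\to\infty$ is the law of a solution of \eqref{els}.
\end{lemma}

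\begin{proof}
We use the compactness method of \cite{FG95}. Multiplication by an $H^2$ function is bounded on $H^{2/3}$, so
\[
\|A_fh\|_{-3}+\|A_hf\|_{-3}\lesssim\|f\|_{2/3}\|h\|_{-2/3}.
\]
By interpolation, $\|z^N\|_{2/3}$ is bounded in $L^{8/3}(\Omega\times(0,T))$. The drifts in \eqref{reg} are therefore bounded in $L^{8/7}(\Omega\times(0,T);H^{-3})$. It follows that the solutions are bounded in probability in $C^{1/8}([0,T];H^{-3})$, which gives tightness.

We apply Skorokhod's theorem jointly to the solutions, the noises, and the norms of $Z^N$ in $L^2(0,T;H^{-2/3})$ and of $z^N$ in $L^2(0,T;H^1)$ for $T\in\mathbb N$. Along a subsequence, almost surely, the paths converge in $C([0,T];H^{-4})$ and these norms remain bounded. Hence $z^N$ and $\Pi_Nz^N$ converge strongly in $L^2(0,T;H^{2/3})$, while $Z^N$ and $\Pi_NZ^N$ converge weakly in $L^2(0,T;H^{-2/3})$. This suffices to pass to the limit in both non-linear terms. The independence of the future noise increments from the past is preserved under convergence in law. Thus the limiting noises are Wiener processes for the filtration that they generate together with the limit.
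\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK26} S. Armstrong, A. Bou-Rabee and T. Kuusi, Superdiffusion and anomalous regularization in self-similar random incompressible flows, arXiv:2601.22142.

\bibitem{AV23} S. Armstrong and V. Vicol, Anomalous diffusion by fractal homogenization, arXiv:2305.05048.

\bibitem{BBP22} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Lagrangian chaos and scalar advection in stochastic fluid mechanics, J. Eur. Math. Soc. 24 (2022).

\bibitem{BCPW19} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier--Stokes equations, Comm. Math. Phys. 367 (2019), 1045--1075.

\bibitem{BD23} E. Bru\`e and C. De Lellis, Anomalous dissipation for the forced 3D Navier--Stokes equations, Comm. Math. Phys. 400 (2023).

\bibitem{CT92} S. J. Camargo and H. Tasso, Renormalization group in magnetohydrodynamic turbulence, Phys. Fluids B 4 (1992).

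\bibitem{CMOW22} G. Chatzigeorgiou, P. Morfe, F. Otto and L. Wang, The Gaussian free-field as a stream function: asymptotics of effective diffusivity in infra-red cut-off, arXiv:2212.14244.

\bibitem{D23} E. Dudley, Necessary and sufficient conditions for Kolmogorov's flux laws on $\mathbb T^2$ and $\mathbb T^3$, arXiv:2305.05717.

\bibitem{FG95} F. Flandoli and D. Gatarek, Martingale and stationary solutions for stochastic Navier--Stokes equations, Probab. Theory Related Fields 102 (1995).

\bibitem{FNS77} D. Forster, D. R. Nelson and M. J. Stephen, Large-distance and long-time properties of a randomly stirred fluid, Phys. Rev. A 16 (1977).

\bibitem{GK23} P. Gao and S. Kuksin, Weak and strong versions of the Kolmogorov 4/5-law for stochastic Burgers equation, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{HR23} M. Hairer and T. Rosati, Global existence for perturbations of the 2D stochastic Navier--Stokes equations with space-time white noise, arXiv:2301.11059.

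\bibitem{HZ24} M. Hairer and W. Zhao, Ergodicity of 2D singular stochastic Navier--Stokes equations, arXiv:2411.03482.

\bibitem{HPZZ23} M. Hofmanov\'a, U. Pappalettera, R. Zhu and X. Zhu, Kolmogorov 4/5 law for the forced 3D Navier--Stokes equations, arXiv:2304.14470.

\bibitem{HZZ23} M. Hofmanov\'a, R. Zhu and X. Zhu, Global existence and non-uniqueness for 3D Navier--Stokes equations with space-time white noise, arXiv:2112.14093.

\bibitem{J97} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{KO02} T. Komorowski and S. Olla, On the superdiffusive behavior of passive tracer with a Gaussian drift, J. Stat. Phys. 108 (2002).

\bibitem{LQSY04} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Superdiffusivity of asymmetric exclusion process in dimensions one and two, Comm. Math. Phys. 244 (2004).

\bibitem{LGS07} Y. Lithwick, P. Goldreich and S. Sridhar, Imbalanced strong MHD turbulence, Astrophys. J. 655 (2007).

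\bibitem{LLW26} R. Liu, K. Lu and Z. Wang, Mixed third-order flux laws for dual cascade in the stochastic SQG equation, arXiv:2606.26788.

\bibitem{LR15} W. Liu and M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{PP98} H. Politano and A. Pouquet, Dynamical length scales for turbulent magnetized flows, Geophys. Res. Lett. 25 (1998).

\bibitem{TV12} B. T\'oth and B. Valk\'o, Superdiffusive bounds on self-repellent Brownian polymers and diffusion in the curl of the Gaussian free field in $d=2$, J. Stat. Phys. 147 (2012).

\bibitem{WWY23} Y. Wang, W. Wei and Y. Ye, Yaglom's law and conserved quantity dissipation in turbulence, arXiv:2301.10917.

\bibitem{YO86} V. Yakhot and S. A. Orszag, Renormalization group analysis of turbulence. I. Basic theory, J. Sci. Comput. 1 (1986).

\bibitem{Y23} K. Yamazaki, Three-dimensional magnetohydrodynamics system forced by space-time white noise, Electron. J. Probab. 28 (2023), arXiv:1910.04820.

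\bibitem{Y23b} K. Yamazaki, Remarks on the two-dimensional magnetohydrodynamics system forced by space-time white noise, arXiv:2308.09692.

\bibitem{ZZ15} R. Zhu and X. Zhu, Three-dimensional Navier--Stokes equations driven by space-time white noise, J. Differential Equations 259 (2015).

\end{thebibliography}

\end{document}
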